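\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title[Arithmetic liftings of dormant opers of arbitrary rank]{Arithmetic liftings and counting \\ of dormant opers of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
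Wakabayashi proved that a dormant $\mathrm{PGL}_2$-oper of level $N$ on a general curve lifts uniquely to characteristic $p^N$. We treat $\mathrm{PGL}_n$-opers on arbitrary smooth curves of genus $g>1$. For $p$ large relative to $n$ and $g$, the universal dormant oper of each level lifts over a finite flat base, and the opers that are dormant modulo all powers of $p$ form a canonical flat lifting of the moduli scheme of infinite level. We also determine exactly when there is a unique lifting over the Witt ring. Finally, we disprove Wakabayashi's conjectural formula for the number of dormant opers of level $N$, known for $n=2$. It fails for every even $n\geq 4$, every $g>1$, every $N>1$, and all large $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Differential equations in prime-power characteristic}

Fix integers $g>1$ and $n>1$, a prime $p>n$, and an algebraically closed field $k$ of characteristic $p$. Let $X$ be a smooth proper curve of genus $g$ over a flat $\ZZ/p^N\ZZ$-algebra. A $\mr{PGL}_n$-oper on $X$ is called {\it dormant} if its flat bundle is locally trivial. Such opers correspond to suitably normalized linear differential equations of order $n$ with a full set of solutions.

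To count them, Y. Wakabayashi introduced the {\it diagonal reduction} (cf. \cite{Wak2}). It sends a dormant oper on $X$ to a dormant oper {\it of level $N$} on the reduction $X_0$ modulo $p$. Objects of the latter kind are classified by an affine scheme of finite type, which we denote by $Z_N(X_0)$. A preimage of a point $z$ of $Z_N(X_0)$ is called a {\it diagonal lifting} of $z$.

\subsection{Previous results}

The theory at level $1$ is due to S. Mochizuki for $n=2$ (cf. \cite{Mzk}), and to K. Joshi--C. Pauly and Wakabayashi in general (cf. \cite{JP}, \cite{Wak1}). At level $N$, the main results of \cite{Wak2} concern $n=2$. The moduli stack is then generically \'{e}tale over the moduli stack of curves (cf. \cite[Theorem C]{Wak2}). Consequently, {\it if $n=2$ and $X_0$ is general, every dormant oper of level $N$ has a unique diagonal lifting} (cf. \cite[Theorem D]{Wak2}). Liftings in higher rank, and a correspondence at level $\infty$, are left there as expectations (cf. the discussion after that theorem, and \cite[Remark 9.9]{Wak2}).

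The expected count in higher rank is the strong form of \cite[Conjecture 10.29]{Wak2}. Let $\Ver$ be the rational map given by Frobenius pull-back on the moduli space of stable bundles of rank $n$ with trivial determinant. For a general curve $X$ over $k$ and $p$ large relative to $n$ and $g$, the conjecture predicts
\begin{equation}\label{conj}
\mr{length}\, Z_N(X)=\deg(\Ver)^{N-1}\cdot \mr{length}\, Z_1(X),
\end{equation}
the last factor being written there as an explicit sum over roots of unity. Y. Kondo and Wakabayashi proved \eqref{conj} for $n=2$ (cf. \cite[Theorem A]{KW}). S. Zhang then found a closed formula for $\deg(\Ver)$ in that case (cf. \cite{Zha}).

\subsection{Part I: Diagonal liftings on arbitrary curves}

Our first result removes both hypotheses, $n=2$ and generality of the curve, from the existence of liftings. Since $Z_N(X_0)$ may be nonreduced, we lift the universal family.

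\begin{intthm}[cf. Theorem \ref{exist} and Proposition \ref{finite}]\label{ThA}
There is a constant $p_0=p_0(n,g)$ such that the following holds for all $p\geq p_0$ and all $N\geq 1$. Let $\Lambda$ be a local Artinian flat $\ZZ/p^N\ZZ$-algebra with residue field $k$, and let $X$ be any smooth proper curve of genus $g$ over $\Lambda$. Then there are a finite flat $\Lambda$-algebra $A$ and a dormant $\mr{PGL}_n$-oper on $X_A$ whose diagonal reduction induces an isomorphism
\[
\Spec (A/pA)\xrightarrow{\ \sim\ } Z_N(X_0).
\]
For arbitrary $p>n$, the same holds for each finite connected component of $Z_N(X_0)$.
\end{intthm}

Thus, for $p\geq p_0$, every dormant oper of level $N$ over $k$ is the closed fiber of a diagonal reduction. The finite base extension involved may be ramified. Some hypothesis is needed here. For $n=2$, such liftings exist on all liftings of the curve only if $Z_N$ is finite, and for each odd $p$ and each $N>1$ there is a curve on which $Z_N$ is infinite (cf. Section \ref{SSnec}).

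Next, we determine when the conclusion of \cite[Theorem D]{Wak2} holds literally. Call a dormant oper of level $a$ {\it ordinary} if it is a reduced isolated point of $Z_a$.

\begin{intthm}[cf. Theorem \ref{unique} for the full statement]\label{ThB}
Let $N\geq 2$, let $X$ be a smooth proper curve of genus $g$ over $W_N(k)$, and let $z\in Z_N(X_0)(k)$. Then $z$ has exactly one diagonal lifting on $X$ if and only if its truncation to level $N-1$ is ordinary. Otherwise it has either none or infinitely many.
\end{intthm}

The ``if'' part extends the argument of \cite[Section 9.1]{Wak2} to all ranks. The algebra in Theorem \ref{ThA} depends on choices, but at level $\infty$ we obtain a canonical object with no ordinariness assumption.

\begin{intthm}[cf. Theorem \ref{infty} and Corollary \ref{inftycor}]\label{ThC}
Suppose that $p\geq p_0$, and let $X$ be any smooth proper curve of genus $g$ over $W(k)$. On flat $W(k)$-algebras, the functor of $\mr{PGL}_n$-opers on $X$ that are dormant modulo every power of $p$ is represented by a flat $W(k)$-algebra $B$. Diagonal reduction induces an isomorphism
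\[
\Spec (B/pB)\xrightarrow{\ \sim\ }\varprojlim_N Z_N(X_0).
\]
In particular, every dormant oper of level $\infty$ on $X_0$ lifts to a valuation ring of characteristic $0$.
\end{intthm}

\subsection{Part II: The counting formula in higher rank}

In contrast with the existence of liftings, the counting formula does not extend to all ranks. For a $k$-scheme $Z$ of finite type, write $\ell(Z)$ for the sum of the lengths of its isolated points.

\begin{intthm}[cf. Theorem \ref{count}]\label{ThD}
Let $n$ be even with $4\leq n<p$, let $N\geq 2$, and let $X$ be a general curve of genus $g>1$ over $k$. Then
\[
\ell(Z_N(X))<\deg(\Ver)^{N-1}\cdot \mr{length}\, Z_1(X).
\]
In particular, \eqref{conj} is false. The number of dormant $\mr{PGL}_n$-opers on any lifting of $X$ to $W_N(k)$ is either infinite or smaller than the right-hand side.
\end{intthm}

The reason is that symmetric powers of rank $2$ opers give symplectic bundles, and symplectic bundles of rank at least $4$ carry nonzero nilpotent Higgs fields. We show that suitable such fields are limits of rescaled connections with vanishing $p$-curvature. Hence some preimages under $\Ver$ escape to infinity. Very stability, that is, the absence of nonzero nilpotent Higgs fields, is what \cite{KW} uses to exclude this in rank $2$. Our Higgs fields are self-adjoint, as are those studied by N. Hitchin and L. Schaposnik in \cite{HS}.

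We do not decide whether $Z_N(X)$ is reduced for a general $X$ when $n\geq 3$. By Theorem \ref{ThB}, this would make diagonal reduction bijective. We also leave \eqref{conj} open for odd $n$, and the constant $p_0$ is not effective. Theorem \ref{ThD} does not contradict the weaker, asymptotic form of \cite[Conjecture 10.29]{Wak2}.

\subsection{Notation and Conventions}

We put $d:=(n^2-1)(g-1)$. The letter $X$ always denotes a smooth proper curve of genus $g$ with geometrically connected fibers. Its cotangent and tangent sheaves are $\Omega$ and $\mc{T}$. For a ring $R$ and a curve $X/R$, we write $R_0:=R/pR$ and $X_0:=X_{R_0}$. If $R$ is local with residue field $k$, the closed fiber is $X_k$. In characteristic $p$, the $a$-th relative Frobenius morphism is $F^a:X\to X^{(a)}$. For an \'{e}tale coordinate $x$, we put $\partial:=\mr{d}/\mr{d}x$ and write $\partial^{[j]}$ for the divided power $\partial^j/j!$. The sheaf of trace-free endomorphisms is $\End^0$.

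\section{Dormant opers and horizontal functions}

This section recalls the deformation theory of opers and expresses diagonal reduction in terms of transition matrices.

\subsection{Opers and their deformations}

Let $X$ be a curve over a $\ZZ_{(p)}$-algebra. Fix a theta characteristic $\Theta$; one exists \'{e}tale locally on the base. By an {\bf oper} we mean a flat bundle $(\mc{E},\nabla)$ of rank $n$ with trivialized flat determinant, together with a complete flag $\mc{E}=\mc{E}^0\supset\dots\supset\mc{E}^n=0$, subject to the following conditions. We have $\mc{E}^{n-1}\cong\Theta^{n-1}$, and for $0<j<n$ the connection maps $\mc{E}^j$ into $\Omega\otimes\mc{E}^{j-1}$ and induces an isomorphism $\mr{gr}^j\mc{E}\to\Omega\otimes\mr{gr}^{j-1}\mc{E}$.

Projectivization identifies opers with $\mr{PGL}_n$-opers, compatibly with dormancy and with higher level structures (cf. \cite[Theorem 5.19]{Wak2}). Every oper has a unique normal form on the fixed bundle $\mc{D}_{\leq n-1}\otimes\Theta^{n-1}$, and the normalizing isomorphism is unique up to a scalar. Opers form a torsor $\mr{Op}_X$ under a vector bundle of rank $d$ on the base (cf. \cite{BD}, \cite[Section 5]{Wak2}).

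In characteristic $p$, we use Cartier descent of higher level. A {\bf dormant oper of level $N$} is then a bundle $\mc{V}$ on $X^{(N)}$ with trivialized determinant, together with a flag making $F^{N*}\mc{V}$, with its canonical connection, an oper. These objects form an affine scheme $Z_N(X)$ of finite type over the base (cf. \cite[Theorem B]{Wak2}). If $z$ corresponds to $\mc{V}$ and $1\leq a\leq N$, its {\bf truncation} $z_a\in Z_a(X)$ corresponds to the pull-back $\mc{V}_a$ of $\mc{V}$ to $X^{(a)}$.

The next lemma is standard (cf. \cite{JP}, \cite{Wak1}).

\begin{lemma}\label{basic}
Let $X$ be a curve over a local Artinian ring $\Lambda$ with residue field $k$, and let $(\mc{E},\nabla)$ be an oper on $X_k$. Write $H^i_\dR$ for the de Rham cohomology of $\End^0(\mc{E})$.
\begin{itemize}
\item[(i)] Every nonzero proper horizontal subbundle of $\mc{E}$ has negative degree. In particular, the bundles $\mc{V}_a$ attached to a point of $Z_N(X_k)$ are stable.
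\item[(ii)] We have $H^0_\dR=H^2_\dR=0$ and $\dim H^1_\dR=2d$.
\item[(iii)] The deformations of $(\mc{E},\nabla)$ on $X$ with trivial determinant are pro-represented by $\Lambda[\![x_1,\dots,x_{2d}]\!]$. For suitable coordinates, the locus where the oper structure extends is $x_1=\dots=x_d=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mc{W}$ be a horizontal subbundle of rank $r$. If $j>0$ and $\mr{gr}^j\mc{W}\neq0$, then $\mr{gr}^{j-1}\mc{W}\neq0$. Since $\mr{gr}^j\mc{E}\cong\Theta^{2j+1-n}$, we get $\deg\mc{W}\leq r(r-n)(g-1)$. This proves (i).

It follows that horizontal endomorphisms are scalars, so $H^0_\dR=0$. Duality and the Riemann--Roch theorem give the rest of (ii), and (ii) gives the first assertion of (iii). The endomorphisms preserving the flag form a subbundle of $\End(\mc{E})$ whose quotient is filtered by line bundles of negative degree. So the flag extends to a given deformation in at most one way. The deformations of the oper therefore form a subfunctor, which is formally smooth of relative dimension $d$. Being injective on tangent spaces, its inclusion is a closed immersion.
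\end{proof}

Let $T\subseteq H^1_\dR$ be the tangent space of the oper locus. For $z\in Z_N(X_k)(k)$ and $1\leq a\leq N$, the inclusion of $\End^0(\mc{V}_a)$ into the sheaf of horizontal endomorphisms induces a map
\begin{equation}\label{tau}
\tau_a:H^1(X_k^{(a)},\End^0(\mc{V}_a))\longrightarrow H^1_\dR/T
\end{equation}
between spaces of dimension $d$. Its kernel is the tangent space of $Z_a(X_k)$ at $z_a$.

\begin{defi}
We say that $z_a$ is {\bf ordinary} if $\tau_a$ is bijective, that is, if $z_a$ is a reduced isolated point of $Z_a(X_k)$.
\end{defi}

For $b\leq a$, the map $\tau_a$ factors through $\tau_b$. Hence truncations of an ordinary oper are ordinary. For $n=2$, we have $H^1_\dR/T=H^1(X_k,\mc{T})$, and the definition agrees with \cite[Definition 8.13]{Wak2}.

\subsection{Diagonal reduction}

Let $R$ be a flat $\ZZ/p^N\ZZ$-algebra and $X$ a curve over $R$. Put
\[
\mc{H}:=\mr{Ker}(\mr{d}:\mc{O}_X\to\Omega),\qquad \mc{H}^a:=\mc{H}\cap p^a\mc{O}_X .
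\]
When $R=W_N(k)$, the sheaf $\mc{H}$ is a sheaf of Witt vectors, by the higher Cartier isomorphism of \cite{IR}. We need only the following part of that description.

\begin{lemma}\label{horiz}
For $0\leq a<N$, division by $p^a$ identifies $\mc{H}^a/\mc{H}^{a+1}$ with $\mc{O}_{X_0^{(N-a)}}\subseteq\mc{O}_{X_0}$. The map $\mc{H}\to\mc{O}_{X_0^{(N)}}$ is surjective on sections over affine open subsets.
\end{lemma}

\begin{proof}
By flatness, $p^af$ is horizontal if and only if $f$ is horizontal modulo $p^{N-a}$. So we may assume that $a=0$. If $\partial f=0$, then $j\partial^{[j]}f=\partial^{[j-1]}\partial f=0$. For $0<j<p^N$, flatness gives $\partial^{[j]}f\in p\mc{O}_X$. Hence $f$ modulo $p$ lies in $\mc{O}_{X_0^{(N)}}$. Conversely, over an affine open subset this sheaf is spanned over $R_0$ by $p^N$-th powers, and $p^N$-th powers in $\mc{O}_X$ are horizontal.
\end{proof}

A flat bundle on $X$ is {\bf dormant} if it is Zariski locally trivial. Taking horizontal sections identifies dormant flat bundles with locally free $\mc{H}$-modules. The {\bf diagonal reduction} is the bundle on $X_0^{(N)}$ obtained by reducing this module modulo $\mc{H}^1$. These descriptions agree with the original definitions by \cite[Corollary 3.3 and Proposition 3.11]{Wak2}, and they do not require $R$ to be noetherian.

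\section{Existence of diagonal liftings}

In this section, we prove Theorem \ref{ThA} and show that its hypothesis cannot be dropped.

\subsection{Lifting the universal family}

\begin{thm}\label{exist}
Let $\Lambda$ be a local Artinian flat $\ZZ/p^N\ZZ$-algebra with residue field $k$, and let $X$ be a curve over $\Lambda$. Let $z$ be an isolated point of $Z_N(X_k)$ of length $m$.
\begin{itemize}
\item[(i)] There are a finite flat local $\Lambda$-algebra $A$ of rank $m$ and a dormant oper on $X_A$ whose diagonal reduction identifies $\Spec A_0$ with the connected component of $Z_N(X_0)$ at $z$.
\item[(ii)] Suppose that $\Lambda=O/p^NO$ for a discrete valuation ring $O$ finite over $W(k)$, and that $X$ is the reduction of a curve over $O$. Then $A$ and the oper lift to a finite flat $O$-algebra $\widetilde{A}$. In particular, over an extension $O'/O$ of degree at most $m$, there is an oper which is dormant modulo $p^N$ and whose diagonal reduction has closed fiber $z$.
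\end{itemize}
\end{thm}

\begin{proof}
Let $\mc{V}$ be the bundle corresponding to $z$. Let $U_1,U_2\subseteq X$ be the complements of two distinct closed points, and put $U:=U_1\cap U_2$. As an $\mr{SL}_n$-bundle, $\mc{V}$ is trivial on both affine curves $U_{i,k}^{(N)}$. By Lemma \ref{horiz}, the map $\mc{H}(U)\to\mc{O}(U_k^{(N)})$ is surjective, and its kernel is nilpotent.

Lift the transition matrix of $\mc{V}$ to a matrix $\gamma$ over $\mc{H}(U)$. Choose matrices $\xi_1,\dots,\xi_d$ over $\mc{H}(U)$ lifting cocycles that represent a basis of $H^1(\End^0(\mc{V}))$. The determinant of
\[
\gamma\cdot(1+t_1\xi_1+\dots+t_d\xi_d)
\]
is congruent to $1$ modulo a topologically nilpotent ideal of $\mc{H}(U)[\![t_1,\dots,t_d]\!]$. As $p\nmid n$, it has an $n$-th root congruent to $1$. Dividing by this root gives a matrix $\gamma(t)$ of determinant $1$.

Put $S:=\Lambda[\![t_1,\dots,t_d]\!]$. Gluing the trivial flat bundles on $U_1$ and $U_2$ by $\gamma(t)$ gives a formal deformation over $S$ of the flat bundle $F^{N*}\mc{V}$. By Lemma \ref{basic}, (iii), the locus where it is an oper is defined by $d$ elements $f_1,\dots,f_d\in S$. Put $A:=S/(f_1,\dots,f_d)$.

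Modulo $p$, the matrix $\gamma(t)$ defines a deformation of $\mc{V}$ on $X_0^{(N)}$ over $S_0$. It is universal, because $\mc{V}$ is stable and unobstructed and the map on tangent spaces is bijective. Hence $A_0$ is the completed local ring of $Z_N(X_0)$ at $z$. In particular, $A\otimes_\Lambda k$ has length $m$, so the $f_i$ form a regular sequence in $k[\![t_1,\dots,t_d]\!]$. By the local criterion of flatness, $A$ is finite and flat of rank $m$ over $\Lambda$. The oper on $X_A$ is trivial as a flat bundle on $U_1$ and on $U_2$, so it is dormant. Its diagonal reduction is given by $\gamma(t)$ modulo $p$, so it is the universal family. This proves (i).

For (ii), lift the $f_i$ to $O[\![t_1,\dots,t_d]\!]$ and let $\widetilde{A}$ be the quotient. It is finite and flat for the same reason. The oper lifts because opers form an affine space. For $O'$, take the normalization of the quotient of $\widetilde{A}$ by a minimal prime.
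\end{proof}

\subsection{Finiteness in large characteristic}

The following auxiliary statement completes the proof of Theorem \ref{ThA}.

\begin{prop}\label{finite}
There is $p_0=p_0(n,g)$ such that $Z_N(X)$ is finite whenever $p\geq p_0$, for all $N$ and all curves $X$ over $k$.
\end{prop}

\begin{proof}
The scheme $Z_1(X)$ is finite (cf. \cite[Corollary 6.1.6]{JP}, \cite[Corollary 3.32]{Wak1}). By Lemma \ref{basic}, (i), it suffices to show that, for large $p$, a stable bundle $\mc{V}$ of rank $n$ and degree $0$ is the Frobenius pull-back of only finitely many bundles.

By boundedness, all pairs $(X,\mc{V})$ of this kind, in all characteristics, occur in a family of such pairs over a scheme $S$ of finite type over $\ZZ$. Consider the stack over $S$ of flat bundles of rank $n$ and degree $0$ whose underlying bundle has maximal slope at most $(n-1)(2g-2)$. It has a smooth atlas $Q$ of finite type. Let $Q'\subseteq Q$ be the constructible set where the bundle is isomorphic to $\mc{V}$, and $Q''$ the closed set where it is not semistable.

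Let $S'$ be the set of $s\in S$ such that the closure of $Q'_s$ meets $Q''_s$. It is constructible by noetherian induction, since closure commutes with passage to fibers over a dense open subset of an integral base. By Lemma \ref{closed} below, it has no point of characteristic $0$. Hence its image in $\Spec\ZZ$ is finite. Take $p_0$ larger than $n$ and than all primes in this image.

Let $p\geq p_0$, and suppose that $\mc{V}$ has infinitely many Frobenius antecedents. They are stable. By semistable reduction (cf. \cite{Lan}), we obtain a nonconstant family $(\mc{V}'_c)_{c\in C}$ of semistable bundles on $X^{(1)}$, over a smooth connected projective curve $C$, with $F^*\mc{V}'_c\cong\mc{V}$ for general $c$. No proper step of the Harder--Narasimhan filtration of $F^*\mc{V}'_c$ is horizontal. So consecutive slopes differ by at most $2g-2$, and the above bound on the maximal slope holds.

By the choice of $p_0$, every $F^*\mc{V}'_c$ is semistable. It receives a nonzero map from $\mc{V}$ by semicontinuity, so it is isomorphic to $\mc{V}$. The canonical connections now define a morphism from $C$ to the affine space of connections on $\mc{V}$. This morphism is constant. By Cartier descent the family is constant, a contradiction.
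\end{proof}

The lemma just used is the simplest case of Simpson's closedness conjecture. That conjecture was proved by P. Dimakis and S. Schulz in rank $2$ and by T. Hu in general (cf. \cite{DS}, \cite{Hu}). We include a short proof of the case needed.

\begin{lemma}\label{closed}
Work over an algebraically closed field of characteristic $0$. Let $(C,c_0)$ be a smooth connected pointed curve, not necessarily proper, and $\mc{E}$ a bundle on $X\times C$ with a connection along $X$. Suppose that $\mc{E}_c$ is isomorphic to a fixed stable bundle $\mc{V}$ of degree $0$ for all $c\neq c_0$. Then $\mc{E}_{c_0}$ is semistable.
\end{lemma}

\begin{proof}
After shrinking $C$, the family is constant away from $c_0$. Extend it by the constant family to the smooth compactification $\overline{C}$. Its Atiyah class is the sum of a component along $X$ and a component along $\overline{C}$. The first vanishes on $X\times C$, and the second on $X\times(\overline{C}\setminus\{c_0\})$. These open sets cover the surface, so the cup product of the two components is zero. Hence $\mr{ch}_2(\mc{E})$ has degree $0$.

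By \cite{Fal}, a bundle on $X$ is semistable if and only if its tensor product with some nonzero bundle has no cohomology. Choose such a bundle $\mc{G}$ for $\mc{V}$; then $\chi(\mc{G})=0$. The class $c_1(\mc{E})$ is numerically a multiple of $X\times\{c_0\}$. So the Riemann--Roch theorem gives $\chi(X\times\overline{C},\mc{E}\otimes\mc{G})=0$. On $\overline{C}$, the direct image of $\mc{E}\otimes\mc{G}$ is zero, and the first higher direct image is torsion. The latter therefore vanishes, so $\mc{E}_{c_0}\otimes\mc{G}$ has no cohomology.
\end{proof}

\subsection{Necessity of finiteness}\label{SSnec}

\begin{prop}
Let $n=2$, and let $X_k$ be a curve over $k$ with $Z_N(X_k)$ infinite. Then there are a lifting $X$ of $X_k$ over a finite extension $O$ of $W(k)$ and a point $z\in Z_N(X_k)(k)$ with the following property. For no finite flat local $O/p^NO$-algebra $A$ is $z$ the closed fiber of the diagonal reduction of a dormant oper on $X_A$.
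\end{prop}

\begin{proof}
By \cite[Theorem C]{Wak2}, the scheme $Z_N$ of a general curve is finite. Choose a deformation $X^\flat$ of $X_k$ over $k[\![\pi]\!]$ whose generic fiber has this property. The closure of the generic fiber of $Z_N(X^\flat)$ meets the closed fiber in a finite set. Choose $z$ outside this set. Then $\pi^e=0$ in the local ring of $Z_N(X^\flat)$ at $z$, for some $e$.

Put $O:=W(k)[\pi]/(\pi^{e+1}-p)$, and let $X/O$ lift $X^\flat$ modulo $\pi^{e+1}$. A dormant oper as in the statement would force $\pi^e=0$ in $A_0$. This is impossible, since $A_0$ is a nonzero flat $k[\pi]/(\pi^{e+1})$-algebra.
\end{proof}

\begin{exa}
Let $n=2$, $N\geq2$, and $q:=p^N$. Let $X_k$ be the smooth plane curve with affine equation $y^q-y=x^{q-1}$, a classical example of Tango--Raynaud type. We show that $Z_N(X_k)$ is infinite. Its points are the $F^N$-projective structures (cf. \cite{Hos}, \cite[Theorem 9.13]{Wak2}). These are the maximal atlases of \'{e}tale maps to $\mathbb{P}^1$ whose transition maps are M\"{o}bius transformations with $q$-th powers as coefficients.

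At the unique point at infinity, $s:=y/x$ is a local parameter, and $w:=1/x$ satisfies $w(1+sw^{q-2})=s^q$. Thus $x=v^q+u^qs'$, where $v:=s^{-1}$, $u:=s^{q-3}$, and $s':=s(w/s^q)^{q-2}$ is again a local parameter. For $c\in k$, the function
\[
x_c:=x+cx^p=(v+c^{1/q}v^p)^q+u^q\bigl(s'+cu^{q(p-1)}s'^{\,p}\bigr)
\]
is \'{e}tale on the affine part, and the last bracket is a local parameter at infinity. So $x_c$ defines an $F^N$-projective structure.

Suppose that $x_c(a_3x_{c'}+a_4)=a_1x_{c'}+a_2$, where the $a_i$ are $q$-th powers of rational functions and $a_1a_4\neq a_2a_3$. The functions $1,x,\dots,x^{2p}$ are linearly independent over the $q$-th powers. The coefficient of $x^2$ gives $a_3=0$. Those of $x$ and $x^p$ then give $c=c'$. Hence the structures are pairwise distinct.
\end{exa}

\section{Uniqueness of diagonal liftings}

We now keep the base fixed and prove Theorem \ref{ThB}.

\begin{thm}\label{unique}
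Let $N\geq2$, let $R$ be a noetherian flat $\ZZ/p^N\ZZ$-algebra, let $X$ be a curve over $R$, and let $z\in Z_N(X_0)(R_0)$.
\begin{itemize}
\item[(i)] If $z_{N-1}$ is ordinary at every geometric point, then $z$ has exactly one diagonal lifting on $X$.
\item[(ii)] If $R=W_N(k)$ and $z_{N-1}$ is not ordinary, then $z$ has either no diagonal lifting on $X$ or infinitely many.
\end{itemize}
\end{thm}

\begin{proof}
By \'{e}tale descent, we may assume that $\Theta$ exists. Lemma \ref{basic}, applied to the geometric fibers, shows that the source and target of \eqref{tau} extend to projective $R_0$-modules of rank $d$, compatibly with base change.

Let $\mc{V}$ correspond to $z$. For $1\leq a\leq N$, define an {\it $a$-lifting} to be a locally free $\mc{H}/\mc{H}^a$-module with trivialized determinant which lifts $\mc{V}$ and whose associated flat bundle on $X_{R/p^aR}$ is an oper. There is one $1$-lifting. The automorphisms of $\mc{V}$ preserving the determinant are $n$-th roots of unity, and these lift uniquely. So the $N$-liftings are exactly the diagonal liftings of $z$.

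Fix an $a$-lifting with $a<N$. Quasi-coherent sheaves on $X_0^{(N-a)}$ have no $H^2$, and $H^0(\End^0(\mc{V}_b))=0$ for all $b$. By Lemma \ref{horiz}, the extensions of the module to $\mc{H}/\mc{H}^{a+1}$ with trivialized determinant therefore form a torsor under $H^1(\End^0(\mc{V}_{N-a}))$. The extensions of the flat bundle to $R/p^{a+1}R$ with trivial determinant form a torsor under $H^1_\dR$, in which the opers form one $T$-orbit. Multiplying the transition matrices by $1+p^a\xi$ changes the flat bundle by the de Rham class of $\xi$. Hence the $(a+1)$-liftings extending the given $a$-lifting form a fiber of an affine map whose linear part is $\tau_{N-a}$.

In case (i), the maps $\tau_{N-1},\dots,\tau_1$ are bijective, so every step has exactly one solution. In case (ii), let $b\leq N-1$ be minimal such that $\tau_b$ is not bijective, and suppose that an $N$-lifting exists. Its underlying $(N-b+1)$-lifting can be translated by any element of the infinite group $\mr{Ker}(\tau_b)$. Each translate extends to an $N$-lifting, because $\tau_{b-1},\dots,\tau_1$ are bijective.
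\end{proof}

\section{$p$-adic liftings of dormant opers of level $\infty$}

In this section, $O$ is a discrete valuation ring finite over $W(k)$, and $X$ is a curve over $O$. We put $Z_\infty:=\varprojlim_NZ_N(X_0)$ and construct its canonical lifting.

\begin{defi}
An oper on $X_R$, for a flat $O$-algebra $R$, is {\bf $p$-adically dormant} if it is dormant modulo $p^N$ for every $N$. Its diagonal reductions then define a point of $Z_\infty(R_0)$.
\end{defi}

\subsection{Integrality of divided powers}

Write $\mr{Op}_X=\Spec P$, where $P$ is a polynomial ring over $O$. Let $\mc{E}$ be the fixed bundle carrying the normal forms. Cover $X$ by finitely many affine open subsets $U$, each the complement of a relative effective divisor and each equipped with an \'{e}tale coordinate $x$ and a basis of $\mc{E}|_U$. The $O$-module $\mc{O}(U)$ is free, as one sees from the filtration by pole order. Fix a basis of it.

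For an oper over a flat $O$-algebra $R$, put $\nabla^{[j]}:=\nabla_\partial^j/j!$. Call the oper {\bf $J$-integral} if $\nabla^{[j]}$ preserves $\mc{E}(U)\otimes_OR$ for all $U$ and all $j\leq J$. The link between such integrality and iterative structures modulo $p$ is classical; see, for example, \cite{MvP}. We use the following finite version.

\begin{lemma}\label{integral}
\begin{itemize}
\item[(i)] Suppose that an oper is dormant modulo $p^M$, where $M>v_p(J!)$, and let $\mc{V}$ be its diagonal reduction. Then it is $J$-integral. For $j\leq J$, the reduction of $\nabla^{[j]}$ modulo $p$ is the canonical action of $\partial^{[j]}$ on $F^{M*}\mc{V}$.
\item[(ii)] A $2p^N$-integral oper is dormant modulo $p^N$.
\end{itemize}
\end{lemma}

\begin{proof}
In a local basis that is horizontal modulo $p^M$, we have $\nabla_\partial^j\equiv j!\,\partial^{[j]}$ modulo $p^M$. Since $J<p^M$, this gives (i).

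For (ii), put $q:=p^N$ and $\Pi:=\sum_{j<q}(-x)^j\nabla^{[j]}$. The sum $\nabla_\partial\Pi$ telescopes to $q(-x)^{q-1}\nabla^{[q]}$. So the image of $\Pi$ is horizontal modulo $p^N$. Moreover,
\[
\sum_{i<q}x^i\,\Pi\,\nabla^{[i]}=\sum_{i,j<q}(-1)^j\binom{i+j}{j}x^{i+j}\nabla^{[i+j]}\equiv1\pmod p .
\]
Indeed, the terms with $0<i+j<q$ cancel, and the binomial coefficients with $i+j\geq q$ are divisible by $p$. Hence horizontal sections generate the bundle modulo $p^N$, and locally they contain a basis.
\end{proof}

\subsection{The canonical flat lifting}

\begin{thm}\label{infty}
On flat $O$-algebras, the functor of $p$-adically dormant opers is represented by a flat $O$-algebra $B$. If $Z_N(X_k)$ is finite for all $N$, then diagonal reduction induces an isomorphism $\Spec B_0\cong Z_\infty$.
\end{thm}

\begin{proof}
For the universal oper, apply $\nabla^{[j]}$ to the basis of $\mc{E}|_U$ and expand the result in the chosen bases. Let $B_J\subseteq P[1/p]$ be the $P$-algebra generated by the resulting coefficients, for all $U$ and all $j\leq J$. By the Leibniz rule, $B_J$ represents $J$-integral opers on flat $O$-algebras. By Lemma \ref{integral}, $B:=\bigcup_JB_J$ represents $p$-adically dormant opers. Diagonal reduction gives a homomorphism
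\[
\varphi:\varinjlim_N\mc{O}(Z_N(X_0))\longrightarrow B_0 .
\]

We first show that $\varphi$ is surjective. The map $P\to B_0$ factors through $\mc{O}(Z_1(X_0))$. By Lemma \ref{integral}, (i), the coefficients of $\nabla^{[j]}$ reduce to those of the action of $\partial^{[j]}$ on $F^{M*}\mc{V}$, for large $M$. These are functions on $Z_M(X_0)$. Thus the image of $\varphi$ contains generators of $B_0$.

Next, let $f\in\mc{O}(Z_N(X_0))$ satisfy $\varphi(f)=0$. For $J\geq2p^N$, Lemma \ref{integral}, (ii), gives a map $\mc{O}(Z_N(X_0))\to B_J/pB_J$. It kills $f$ for some $J$. Choose $M\geq N$ with $M>v_p(J!)$. Apply Theorem \ref{exist}, (ii), to all points of $Z_M(X_k)$, and let $\widetilde{A}$ be the product of the resulting algebras. The oper over $\widetilde{A}$ is $J$-integral, so it gives a map $B_J\to\widetilde{A}$. The composite
\[
\mc{O}(Z_N(X_0))\longrightarrow B_J/pB_J\longrightarrow\widetilde{A}/p\widetilde{A}=\mc{O}(Z_M(X_0))
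\]
is induced by truncation. Hence $f$ vanishes in the direct limit.
\end{proof}

\begin{cor}\label{inftycor}
Suppose that $p\geq p_0$. Every $z\in Z_\infty(k)$ is, after extension of the residue field, the closed fiber of the diagonal reduction of a $p$-adically dormant oper over a valuation ring dominating $O$.
\end{cor}

\begin{proof}
By Proposition \ref{finite} and Theorem \ref{infty}, $z$ defines a maximal ideal $\mathfrak{m}$ of $B$. Choose a minimal prime $\mathfrak{q}\subseteq\mathfrak{m}$. By flatness, $p\notin\mathfrak{q}$. Any valuation ring dominating $(B/\mathfrak{q})_{\mathfrak{m}}$ has the required property.
\end{proof}

\section{The generalized Verschiebung over symplectic bundles}

This section proves Theorem \ref{ThD}. Let $n$ be even with $4\leq n<p$. Let $X$ be a curve over $k$ such that
\begin{equation}\label{hyp}
\text{$X$ is ordinary and has an ordinary dormant $\mr{PGL}_2$-oper of level $1$.}
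\end{equation}
A general curve satisfies this condition (cf. \cite[Chapter II, Theorem 2.8]{Mzk}, \cite[Theorems C and E]{Wak2}), and so do the Frobenius twists of such a curve.

Let $SU_X$ be the moduli space of stable bundles of rank $n$ with trivial determinant. It is smooth and irreducible of dimension $d$. Let $Y\subseteq SU_{X^{(1)}}$ be the open subset of bundles with stable pull-back. Since $X$ is ordinary, Frobenius pull-back on the stack of $\mr{SL}_n$-bundles is \'{e}tale at the trivial bundle. So $\Ver:Y\to SU_X$ is dominant and generically finite (cf. \cite{MS}). Put $\delta:=\deg(\Ver)$.

\subsection{Nilpotent Higgs fields on symplectic bundles}

Let $\mc{P}$ be the stack of symplectic bundles $\mc{V}$ of rank $n$ on $X$ equipped with an isotropic subbundle $\mc{I}$ of rank $2$ and an isomorphism $\det\mc{I}\cong\mc{T}$. Each object of $\mc{P}$ carries a nowhere vanishing Higgs field $\theta$, namely the image of $1$ under
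\[
\mc{O}_X\cong\Omega\otimes\det\mc{I}\subseteq\Omega\otimes\mc{V}\otimes\mc{V}\cong\Omega\otimes\End(\mc{V}).
\]

\begin{lemma}\label{dominant}
The stack $\mc{P}$ is smooth and irreducible, and it dominates the stack $\mr{Bun}_{\mr{Sp}_n}$ of symplectic bundles.
\end{lemma}

\begin{proof}
The pairs $(\mc{I},\mc{I}^\perp/\mc{I})$ form a stack isomorphic to $\mr{Bun}_{\mr{SL}_2}\times\mr{Bun}_{\mr{Sp}_{n-4}}$, which is smooth and irreducible. Over it, $\mc{P}$ is smooth with irreducible fibers, because the unipotent radical of the stabilizer of an isotropic plane is an extension of vector groups. This proves the first assertion.

Let $\mathfrak{s}\subseteq\mathfrak{sp}(\mc{V})$ consist of the endomorphisms preserving $\mc{I}$ and having trace zero on it. The forgetful map is smooth wherever $H^1(\mathfrak{sp}(\mc{V})/\mathfrak{s})=0$. By Serre duality, this means $H^0(\Omega\otimes\mathfrak{s}^\perp)=0$, where the orthogonal is taken for the trace form. The sheaf $\mathfrak{s}^\perp$ consists of the sections of $\mathfrak{sp}(\mc{V})$ acting by a scalar on $\mc{I}$ and by zero on $\mc{I}^\perp/\mc{I}$. It suffices to find one point where this vanishing holds.

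Take a general bundle $\mc{U}$ of rank $2$ with trivial determinant. It is stable, so $H^0(\Sym^2\mc{U})=0$. Also $H^0(\Theta\otimes\mc{U})=0$, since this holds for $\mc{L}\oplus\mc{L}^{-1}$ with $\mc{L}$ general of degree $0$. Put $\mc{I}:=\Theta^{-1}\otimes\mc{U}$. A class $e\in H^1(\Sym^2\mc{I})$ defines a symplectic extension $\mc{V}_e$ of $\mc{I}^\vee$ by $\mc{I}$. For $\mc{V}:=\mc{V}_e\oplus\mc{O}_X^{\oplus(n-4)}$, we have $\mathfrak{s}^\perp=\mc{I}^{\oplus(n-4)}\oplus\mathfrak{r}$, where
\[
0\to\Sym^2\mc{I}\to\mathfrak{r}\to\mc{O}_X\to0
\]
has class $\pm2e$. Hence $H^0(\Omega\otimes\mathfrak{s}^\perp)$ is the kernel of
\[
H^0(\Omega)\to H^1(\Sym^2\mc{U}),\qquad\eta\mapsto\eta\cdot e .
\]
For each $\eta\neq0$, the map $e\mapsto\eta\cdot e$ is onto $H^1(\Sym^2\mc{U})$, which has dimension $3g-3$. So the classes $e$ killed by some $\eta\neq0$ lie in codimension at least $(3g-3)-(g-1)>0$. A general $e$ therefore works.
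\end{proof}

\subsection{Higgs fields as limits of dormant connections}

Fix a covering of $X$ by two affine open subsets $U_1,U_2$, and put $U:=U_1\cap U_2$. Recall that a $\lambda$-connection satisfies $\nabla(fv)=\lambda\,\mr{d}f\otimes v+f\nabla(v)$. We call it {\bf dormant} if $\nabla_\partial^p=0$ for every \'{e}tale coordinate. These operators are the local expressions of a section of $\Omega^{\otimes p}\otimes\End$, the $p$-curvature.

\begin{lemma}\label{model}
There is a dormant $\lambda$-connection $(\mc{E},\nabla)$ on $X_{k[\lambda]}$, with determinant $(\mc{O},\lambda\,\mr{d})$, having the following properties.
\begin{itemize}
\item[(i)] Its fiber $(\overline{\mc{E}},\theta)$ at $\lambda=0$ is the Higgs bundle of an object of $\mc{P}(k)$.
\item[(ii)] Let $\mc{C}$ be the sheaf of endomorphisms of $(\overline{\mc{E}},\theta)$. Every class in $H^1(X,\mc{C})$ is represented by the reduction modulo $\lambda$ of a horizontal endomorphism of $\mc{E}|_U$.
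\end{itemize}
\end{lemma}

\begin{proof}
Let $\mc{W}$ be the rank $2$ bundle on $X^{(1)}$ given by \eqref{hyp}. Then $\mc{F}:=F^*\mc{W}$ is an extension of $\Theta^{-1}$ by $\Theta$. Equip Frobenius pull-backs with $\lambda$ times the canonical connection. The Rees bundle
\[
\mc{R}:=\Theta[\lambda]+\lambda\mc{F}[\lambda]\subseteq\mc{F}[\lambda]
\]
is preserved by this $\lambda$-connection. Its fiber at $0$ is $\Theta\oplus\Theta^{-1}$, and the Higgs field there is an isomorphism $\Theta\to\Omega\otimes\Theta^{-1}$. For a bundle $\mc{G}$ of rank $2$ with trivial determinant on $X^{(1)}$, to be chosen below, put
\[
\mc{E}:=\mc{R}^{\oplus2}\oplus(F^*\mc{G})[\lambda]^{\oplus(n-4)/2}.
\]
Give $k^2\otimes(\Theta\oplus\Theta^{-1})$ the product of a symplectic form on $k^2$ and the hyperbolic symmetric form. Give $F^*\mc{G}$ its determinant form. Then (i) holds with $\mc{I}=k^2\otimes\Theta^{-1}$, for a suitable scaling of $\det\mc{I}\cong\mc{T}$.

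Let $\alpha:\mc{F}[\lambda]\to\mc{R}$ be multiplication by $\lambda$, and let $\beta:\mc{R}\to\mc{F}[\lambda]$ be the inclusion. Both are horizontal. Modulo $\lambda$, they induce the projection $\mc{F}\to\Theta^{-1}$ and the inclusion $\Theta\to\mc{F}$.

Decompose $\mc{C}$ into blocks according to the summands of $\mc{E}$. A block between two copies of $\mc{R}$ is $\mc{O}_X\oplus\mc{H}om(\Theta,\Theta^{-1})$. The mixed blocks are $\mc{H}om(F^*\mc{G},\Theta^{-1})$ and $\mc{H}om(\Theta,F^*\mc{G})$. The remaining blocks are $\End(F^*\mc{G})$. Horizontal maps between the corresponding summands are given by functions on $X^{(1)}$, and by the maps $\alpha h\beta$, $\alpha h$, $h\beta$, and $h$, where $h$ is a local homomorphism between the appropriate bundles $\mc{W}$ or $\mc{G}$. Using the self-duality of $\mc{W}$ and $\mc{G}$, we see that (ii) holds if the following four maps are surjective on $H^1$:
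\begin{align*}
&\text{(a)}\ \ \mc{O}_{X^{(1)}}\to F_*\mc{O}_X, &&\text{(b)}\ \ \End^0(\mc{W})\to F_*\mc{T},\\
&\text{(c)}\ \ \mc{W}\otimes\mc{G}\to F_*(\Theta^{-1})\otimes\mc{G}, &&\text{(d)}\ \ \End(\mc{G})\to F_*(\mc{O}_X)\otimes\End(\mc{G}).
\end{align*}

For (a) and (b), this is the hypothesis \eqref{hyp}. For (c) and (d), it says that $H^1$ of the cokernel vanishes, which is an open condition on $\mc{G}$. By (a), the condition for (d) holds when $\mc{G}$ is trivial. When $\mc{G}=\mc{W}$, the map (c) is the restriction map
\[
\mc{O}_{X^{(1)}}\oplus\End^0(\mc{W})\to F_*\mc{H}om(\Theta,\mc{F}).
\]
Its target is an extension of $F_*\mc{T}$ by $F_*\mc{O}_X$, and the induced maps on these two pieces are (b) and (a). So the condition for (c) holds when $\mc{G}=\mc{W}$. Since $\mr{Bun}_{\mr{SL}_2}$ is irreducible, a general $\mc{G}$ satisfies both conditions.
\end{proof}

\begin{prop}\label{drop}
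For every $\mc{V}\in SU_X(k)$, we have $\ell(\Ver^{-1}(\mc{V}))\leq\delta$. The inequality is strict if $\mc{V}$ admits a symplectic form.
\end{prop}

\begin{proof}
Let $S$ be the henselization of $SU_X$ at $\mc{V}$. Then $Y_S=Y'\sqcup Y''$, where $Y'$ is finite over $S$ and its closed points are the isolated points of $\Ver^{-1}(\mc{V})$. Both $Y'$ and $S$ are regular of dimension $d$. So $Y'$ is flat over $S$, of degree $\ell(\Ver^{-1}(\mc{V}))$. The generic fiber of $Y_S$ has length $\delta$ and is dense in $Y_S$. This proves the inequality. It also shows that equality forces $Y''=\emptyset$, in which case $\Ver$ is finite over a neighborhood of $\mc{V}$. Suppose that this happens for a symplectic $\mc{V}$.

Let $k[\![s]\!]=k[\![s_1,\dots,s_m]\!]$ be the completed local ring of a smooth atlas of $\mc{P}$ at a point above the object of Lemma \ref{model}, (i). It carries a Higgs bundle $(\mc{V}_s,\theta_s)$. By Lemma \ref{dominant}, the generic point of $\Spec k[\![s]\!]$ maps to the generic point of the irreducible stack $\mr{Bun}_{\mr{Sp}_n}$.

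Objects of $\mc{P}$ are torsors under a smooth group scheme over $X$, so their infinitesimal deformations are trivial on $U_1$ and $U_2$. Hence the formal completion of $(\mc{V}_s,\theta_s)$ is obtained by regluing $(\overline{\mc{E}},\theta)$ along some $c\in1+(s)\,\mc{C}(U)[\![s]\!]$. Apply Lemma \ref{model}, (ii), order by order in $s$, changing the two trivializations at each order. We may then assume that $c$ is the reduction modulo $\lambda$ of a power series $\widetilde{c}$ in $s$, with constant term $1$, whose coefficients are horizontal endomorphisms of $\mc{E}|_U$. Divide $\widetilde{c}$ by the $n$-th root of its determinant with constant term $1$, which is a horizontal function. At $\lambda=0$, this changes $c$ by a scalar coboundary, because $\det\mc{V}_s$ is trivial.

Reglue $\mc{E}$ along $\widetilde{c}$ and apply Grothendieck's existence theorem. We obtain a dormant $\lambda$-connection $(\widetilde{\mc{E}},\widetilde{\nabla})$ with trivial determinant on $X_{k[\![s,\lambda]\!]}$, which restricts to $(\mc{V}_s,\theta_s)$ at $\lambda=0$.

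Let $D$ be the strict henselization of the discrete valuation ring $k[\![s,\lambda]\!]_{(\lambda)}$. The closed fiber of $\widetilde{\mc{E}}_D$ is the generic symplectic bundle, which specializes to $\mc{V}$. So it is stable, and $\widetilde{\mc{E}}_D$ defines a map from $\Spec D$ to the open subset of $SU_X$ over which $\Ver$ is finite. Over the fraction field of $D$, Cartier descent for $\lambda^{-1}\widetilde{\nabla}$ lifts this map to $Y$. By finiteness, the lift extends over $D$. Since $D$ is strictly henselian, the extension is given by a bundle $\mc{V}'$ on $X^{(1)}_D$.

We now have an isomorphism $F^*\mc{V}'\to\widetilde{\mc{E}}_D$ over the generic point, carrying the canonical connection to $\lambda^{-1}\widetilde{\nabla}$. Multiply it by the power of $\lambda$ that makes it regular and nonzero on the closed fiber. It remains horizontal, and it is an isomorphism because both closed fibers are stable of degree $0$. Hence $\lambda^{-1}\widetilde{\nabla}$ is regular over $D$. This means that $\theta_s=0$, whereas $\theta_s$ vanishes nowhere.
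\end{proof}

\subsection{Failure of the counting formula}

\begin{thm}\label{count}
Let $n$ be even with $4\leq n<p$, let $N\geq2$, and let $X$ satisfy \eqref{hyp}.
\begin{itemize}
\item[(i)] We have $\ell(Z_N(X))<\delta^{N-1}\cdot\mr{length}\,Z_1(X)$.
\item[(ii)] If $p\geq p_0$ and $X$ is general, then $\mr{length}\,Z_N(X)<\delta\cdot\mr{length}\,Z_{N-1}(X)$.
\item[(iii)] On any lifting of $X$ to $W_N(k)$, the number of dormant $\mr{PGL}_n$-opers is either infinite or at most $\ell(Z_N(X))$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{basic}, (i), $Z_{a+1}(X)$ is the base change of the generalized Verschiebung of $X^{(a)}$ along $Z_a(X)\to SU_{X^{(a)}}$. This Verschiebung has degree $\delta$, and it is flat at every point that is isolated in its fiber. So a point of $Z_{a+1}(X)$ is isolated exactly when it is isolated in its fiber and lies over an isolated point. In that case the lengths multiply. Writing $\mc{V}_z$ for the bundle attached to $z$, we get
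\[
\ell(Z_{a+1}(X))=\sum_{z\in Z_a(X)\text{ isolated}}\mr{length}_z(Z_a(X))\cdot\ell(\Ver^{-1}(\mc{V}_z)).
\]
By Proposition \ref{drop}, this is at most $\delta\cdot\ell(Z_a(X))$. The inequality is strict if $\mc{V}_z$ is symplectic for some isolated $z$.

If $\mc{W}$ is a dormant oper of rank $2$ and level $a$, then $\Sym^{n-1}\mc{W}$ is a dormant oper of rank $n$ and level $a$ (cf. \cite[Section 6.5]{Wak2}). It is symplectic, because $n-1$ is odd and smaller than $p$. For $a=1$, such a $\mc{W}$ exists by \eqref{hyp}, and all points of $Z_1(X)$ are isolated. This proves (i). On a general curve, such a $\mc{W}$ exists for $a=N-1$ (cf. \cite[Theorems C and E]{Wak2}). Together with Proposition \ref{finite}, this proves (ii).

Finally, suppose that a lifting of $X$ has finitely many dormant opers. By Theorem \ref{unique}, they correspond bijectively to the points of $Z_N(X)$ whose truncation to level $N-1$ is ordinary. These points form a finite open subset of $Z_N(X)$, so they are isolated. This proves (iii).
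\end{proof}

\end{document}
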